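\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\rn{\mathbb R^n}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Boundedness of fractional Orlicz-Sobolev functions]{An elementary proof of the boundedness criterion for fractional Orlicz-Sobolev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E30}
\keywords{Fractional Orlicz-Sobolev spaces; boundedness; continuity; mean oscillation; rearrangement-invariant spaces}

\begin{abstract}
A short proof is given of the theorem of Alberico, Cianchi, Pick and Slav\'ikov\'a that characterizes the fractional Orlicz-Sobolev spaces embedded into $L^\infty(\rn)$, or into the space of bounded continuous functions. It covers every admissible order and every Young function, and uses only convexity, the Poincar\'e inequality on balls and the Lebesgue differentiation theorem. The norm of the embedding is determined up to constants independent of the Young function. The same lemmas also yield the reduction principle for rearrangement-invariant target spaces.
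\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A fractional Orlicz-Sobolev space is specified by a non-integer order $s>0$ and a Young function $A$. For $s\in(0,1)$, it is governed by the functional
\[
\int_{\rn}\int_{\rn}A\left(\frac{|u(y)-u(z)|}{|y-z|^s}\right)\frac{dy\,dz}{|y-z|^n},
\]
introduced in \cite{FBS}, which is the Gagliardo-Slobodeckij energy if $A(t)=t^p$. For larger $s$, the functional of order $s-[s]$ is applied to the derivatives of order $[s]$. We deal with the homogeneous space $V^{s,A}_d(\rn)$, whose members decay near infinity in a weak sense. It is defined in Section \ref{back}.

Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS} showed that this space can be embedded into a rearrangement-invariant space only if $s<n$ and
\begin{equation}\label{zero}
\int_0\left(\frac t{A(t)}\right)^{\frac s{n-s}}dt<\infty.
\end{equation}
Their central result \cite[Theorem 3.2]{ACPS} states that, under these assumptions, each of the embeddings of $V^{s,A}_d(\rn)$ into $L^\infty(\rn)$ and into $C^0(\rn)$ is equivalent to
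\begin{equation}\label{infty}
\int^\infty\left(\frac t{A(t)}\right)^{\frac s{n-s}}dt<\infty.
\end{equation}
This is the fractional counterpart of a first-order criterion going back to Calder\'on \cite{Cal}; see also \cite{Ci96}.

The proof in \cite{ACPS} starts from the sharp subcritical embedding of \cite{ACPSemb}, itself obtained via an extension to a half-space and a Hardy type inequality. That embedding is applied to a specially constructed family of Young functions to show that each $u$ is bounded. The norm inequality then comes from completeness and the closed graph theorem, and continuity from a modular approximation theorem. Necessity rests on further results from \cite{ACPSemb} and on Orlicz duality.

Two later papers contain related arguments. In \cite{ACPSmod}, optimal moduli of continuity are found by an extension to $\mathbb R^{n+1}$ if $s<1$, and by means of the embeddings of \cite{ACPSemb,ACPS} if $s>1$. Breit and Cianchi \cite{BC} prove embeddings between non-homogeneous spaces through a Littlewood-Paley characterization and a sharp convolution inequality in Orlicz spaces.

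The present proof needs none of these tools. It follows the classical method of telescoping averages over balls, due to Campanato \cite{Cam}, Meyers \cite{Mey} and Spanne \cite{Spa}. In its usual form, this method is known to miss condition \eqref{infty}; see \cite[Section 1]{ACPS} and \cite[Section 3]{ACPScamp}. Indeed, for $s<1$, the best bound for the mean oscillation at scale $r$, over the unit ball of the space, is of order $r^sA^{-1}(r^{-n})$. If $A(t)=t^{n/s}(\log t)^\alpha$ near infinity, this bound is summable over small dyadic scales only for $\alpha>\frac ns$, whereas \eqref{infty} means $\alpha>\frac ns-1$.

The loss occurs because the whole energy of $u$ is charged at every scale. We keep $u$ fixed and split its difference quotient, at scale $2^k$, at the height $t_k$ where $A(t)/t$ crosses $2^{k(s-n)}$. The parts below these heights add up to at most $\sum_k2^{ks}t_k$, which is comparable to the integral in \eqref{zero}--\eqref{infty}. The parts above them add up to at most a constant times the energy. Thus the oscillations of $u$ are summable, which gives boundedness and continuity at once. A sum of bumps with coefficients $t_k$ gives the converse.

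The splitting is a form of Young's inequality, and the estimate of $\sum_k 2^{ks}t_k$ is akin to the comparison of integral conditions in \cite[Lemma 2.3]{Ci04}. The sums of bumps are dyadic relatives of the radial trial functions of \cite{ACPSemb}, and the scaling step is taken from \cite{ACPS}. No result of these papers is used in our proofs.

\section{Background}\label{back}

Throughout, $s\in(0,n)\setminus\N$, $m=[s]$ is its integer part, and $\sigma=s-m$. The letter $c$ denotes positive constants depending only on $n$ and $s$. The indices $k$ and $l$ range over $\Z$.

\subsection{Young functions and fractional Orlicz-Sobolev spaces}

A \emph{Young function} is a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$, which is neither identically $0$ nor identically $\infty$ in $(0,\infty)$. The ratio $A(t)/t$ is then non-decreasing. With the conventions $t/0=\infty$ and $t/\infty=0$, we set
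\[
K=\int_0^\infty\left(\frac t{A(t)}\right)^{\frac s{n-s}}dt\in(0,\infty].
\]
For $u\in W^{m,1}_{\rm loc}(\rn)$, define
\[
Q_u(y,z)=\frac{|\nabla^mu(y)-\nabla^mu(z)|}{|y-z|^\sigma},\qquad
J(u)=\int_{\rn}\int_{\rn}A(Q_u(y,z))\,\frac{dy\,dz}{|y-z|^n},
\]
and $|u|_{s,A}=\inf\{\lambda>0:J(u/\lambda)\le1\}$. This is the seminorm denoted by $|\nabla^{[s]}u|_{\{s\},A,\rn}$ in \cite{ACPS}. By convexity, $|u|_{s,A}\le\max\{1,J(u)\}$.

A function $w$ \emph{decays} if $|\{|w|>t\}|<\infty$ for every $t>0$. The space $V^{s,A}_d(\rn)$ consists of those $u$ with $|u|_{s,A}<\infty$ such that $u,\nabla u,\dots,\nabla^mu$ all decay. If $m=0$, it makes no difference to assume only that $u$ is measurable. Indeed, $A$ grows at least linearly, so $|u|_{s,A}<\infty$ makes $u(y)-u(z)$ locally integrable in $\mathbb R^{2n}$, and hence $u$ locally integrable in $\rn$.

The dilations $u_\rho(x)=\rho^su(x/\rho)$, $\rho>0$, preserve $V^{s,A}_d(\rn)$ and obey
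\begin{equation}\label{scaling}
Q_{u_\rho}(y,z)=Q_u(y/\rho,z/\rho),\qquad J(u_\rho)=\rho^nJ(u).
\end{equation}
An arrow $\to$ denotes a continuous embedding, and $C^0(\rn)$ is the space of bounded continuous functions with the supremum norm. Functions that agree a.e.\ are identified.

\subsection{Averages over balls}

Let $B_k(x)$ be the open ball with center $x$ and radius $2^k$, and let $b_k=\omega_n2^{kn}$ be its measure. For a locally integrable, possibly vector-valued, function $w$, set
\[
M_kw(x)=\frac1{b_k}\int_{B_k(x)}w\,dy,\qquad
\osc_kw(x)=\frac1{b_k^2}\iint_{B_k(x)^2}|w(y)-w(z)|\,dy\,dz.
\]
The function $M_kw$ is continuous, and $M_kw\to w$ a.e.\ as $k\to-\infty$. Since $B_{k-1}(x)\subset B_k(x)$,
\begin{equation}\label{step}
|M_{k-1}w-M_kw|\le2^n\osc_kw.
\end{equation}
The Poincar\'e inequality on balls \cite[Section 5.8.1]{Ev} gives
\begin{equation}\label{poincare}
\osc_kw\le c\,2^kM_k|\nabla w|\qquad\text{for $w\in W^{1,1}_{\rm loc}(\rn)$.}
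\end{equation}

\section{Main results}\label{main}

Under assumption \eqref{zero}, condition \eqref{infty} is the same as $K<\infty$. The following statement therefore contains the whole of \cite[Theorem 3.2]{ACPS}, including its integral inequality. It also makes the dependence on $A$ explicit. A constant of the same form appears in the bound for convolutions in \cite[Section 4]{BC}.

\begin{theorem}{\rm{\bf[Boundedness and continuity]}}\label{T1}
Let $s\in(0,n)\setminus\N$ and let $A$ be a Young function. The following are equivalent:

\smallskip\noindent
{\rm(i)} $K<\infty$;

\smallskip\noindent
{\rm(ii)} $V^{s,A}_d(\rn)\to L^\infty(\rn)$;

\smallskip\noindent
{\rm(iii)} $V^{s,A}_d(\rn)\to C^0(\rn)$.

\smallskip\noindent
If they hold, then
\begin{equation}\label{modular}
\|u\|_{L^\infty(\rn)}\le c\,K^{1-\frac sn}J(u)^{\frac sn}\qquad\text{for $u\in V^{s,A}_d(\rn)$,}
\end{equation}
and the norm of the embeddings lies between $c^{-1}K^{1-\frac sn}$ and $c\,K^{1-\frac sn}$.
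\end{theorem}

As a by-product, our lemmas give a direct proof of the reduction principle \cite[Theorem 3.7]{ACPS}, which plays no role in the proof of Theorem \ref{T1}. Rearrangement-invariant spaces $Y(\rn)$, their representation spaces $\overline Y(0,\infty)$, and the Orlicz space $L^A(0,\infty)$ with its Luxemburg norm are understood as in \cite{BS}. For $f\ge0$, set
\[
Hf(r)=\int_r^\infty f(\tau)\,\tau^{-1+\frac sn}\,d\tau\qquad\text{for $r>0$.}
\]

\begin{theorem}{\rm{\bf[Reduction to one dimension]}}\label{T2}
Let $s\in(0,n)\setminus\N$, let $A$ be a Young function, and let $Y(\rn)$ be a rearrangement-invariant space. The following are equivalent:

\smallskip\noindent
{\rm(i)} $V^{s,A}_d(\rn)\to Y(\rn)$;

\smallskip\noindent
{\rm(ii)} there is a constant $C$ such that $\|Hf\|_{\overline Y(0,\infty)}\le C\|f\|_{L^A(0,\infty)}$ for every nonnegative $f\in L^A(0,\infty)$.
\end{theorem}

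In \cite{ACPS}, this principle is deduced from the optimal embeddings, separately in the subcritical and the supercritical case. Here it is obtained without them. It turns the search for optimal targets \cite[Theorems 3.3 and 3.4]{ACPS} into a one-dimensional problem, for which we refer to \cite{Ci04}.

\section{Mean oscillation of fractional Orlicz-Sobolev functions}\label{oscillation}

The sufficiency part of Theorem \ref{T1} rests on the following estimate.

\begin{theorem}{\rm{\bf[Summability of oscillations]}}\label{T3}
If $u\in V^{s,A}_d(\rn)$, then
\[
\sum_k\sup_{x\in\rn}\osc_ku(x)\le c\,\big(K+J(u)\big).
\]
\end{theorem}

We need three lemmas. The first concerns the heights
\[
t_k=\sup\{t\ge0:A(t)\le2^{k(s-n)}t\}\in[0,\infty].
\]
Since $A(t)/t$ is non-decreasing and left-continuous, for $t\in[0,\infty)$ one has
\begin{equation}\label{height}
t\le t_k\quad\text{if and only if}\quad A(t)\le2^{k(s-n)}t.
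\end{equation}
In particular,
\begin{equation}\label{split}
t\le t_k+2^{k(n-s)}A(t)\qquad\text{for $t\ge0$.}
\end{equation}

\begin{lemma}\label{L1}
One has $\ 2^{-s}K\le\sum_k2^{ks}t_k\le(1-2^{-s})^{-1}K$.
\end{lemma}

\begin{proof}
Let $R(t)=(t/A(t))^{1/(n-s)}$. By \eqref{height}, $t_k$ is the measure of $\{t>0:2^k\le R(t)\}$. Hence
\[
\sum_k2^{ks}t_k=\int_0^\infty\sum_{k:\,2^k\le R(t)}2^{ks}\,dt.
\]
The inner sum lies between $2^{-s}R(t)^s$ and $(1-2^{-s})^{-1}R(t)^s$, and $\int_0^\infty R(t)^s\,dt=K$.
\end{proof}

The other two lemmas do not involve $A$.

\begin{lemma}\label{L2}
If $w$ is locally integrable and decays, then
\[
M_k|w|(x)\le2^n\sum_{l>k}\osc_lw(x)\qquad\text{for $x\in\rn$ and $k\in\Z$.}
\]
\end{lemma}

\begin{proof}
We may assume that the series converges, so that $\osc_lw(x)\to0$ as $l\to\infty$. Let $t>0$. For large $l$, the set $F=B_l(x)\cap\{|w|\le t\}$ fills at least half of $B_l(x)$. Averaging the inequality $|w(y)|\le t+|w(y)-w(z)|$ over $y\in B_l(x)$ and $z\in F$ gives
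\[
M_l|w|(x)\le t+2\osc_lw(x).
\]
Hence $M_l|w|(x)\to0$ as $l\to\infty$. Now apply \eqref{step} to $|w|$, use $\osc_l|w|\le\osc_lw$, and sum over $l>k$.
\end{proof}

\begin{lemma}\label{L3}
Let $u\in W^{m,1}_{\rm loc}(\rn)$ be such that $\nabla^ju$ decays for $1\le j\le m$. Then, for every nonempty set $E\subset\rn$,
\[
\sum_k\sup_{x\in E}\osc_ku(x)\le c\sum_k\sup_{x\in E}\frac{2^{ks}}{b_k^2}\iint_{B_k(x)^2}Q_u\,dy\,dz.
\]
\end{lemma}

\begin{proof}
Set $S_j=\sum_k2^{jk}\sup_E\osc_k(\nabla^ju)$. For $0\le j<m$, inequality \eqref{poincare} and Lemma \ref{L2} give
\[
\osc_k(\nabla^ju)\le c\,2^k\sum_{l>k}\osc_l(\nabla^{j+1}u).
\]
Take the supremum over $E$, multiply by $2^{jk}$ and sum over $k$. Since $\sum_{k<l}2^{(j+1)k}\le2^{(j+1)l}$, we get $S_j\le c\,S_{j+1}$. Thus $S_0\le c\,S_m$. Finally, $|\nabla^mu(y)-\nabla^mu(z)|\le2^{(k+1)\sigma}Q_u(y,z)$ for $y,z\in B_k(x)$, and $m+\sigma=s$.
\end{proof}

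\begin{proof}[Proof of Theorem \ref{T3}]
Inequality \eqref{split}, with $t=Q_u(y,z)$, yields
\[
\frac{2^{ks}}{b_k^2}\iint_{B_k(x)^2}Q_u\,dy\,dz
\le2^{ks}t_k+c\,2^{-kn}\iint_{|y-z|<2^{k+1}}A(Q_u)\,dy\,dz.
\]
The right-hand side does not depend on $x$. Its sum over $k$ is at most $c\,(K+J(u))$, by Lemma \ref{L1} and the bound
\begin{equation}\label{geom}
\sum_{k:\,2^{k+1}>|y-z|}2^{-kn}\le\frac{2^{n+1}}{|y-z|^n}.
\end{equation}
It remains to apply Lemma \ref{L3} with $E=\rn$.
\end{proof}

\section{Trial functions}\label{trial}

Necessity is derived from one construction, which works for all orders.

\begin{lemma}\label{L4}
Let $\{a_k\}$ be nonnegative numbers, only finitely many of which are nonzero. Then there exists $u\in C_0^\infty(\rn)$ such that
\[
J(u)\le\sum_k2^{kn}A(a_k)\qquad\text{and}\qquad u(x)\ge c^{-1}\sum_{k:\,2^k>|x|}2^{ks}a_k\quad\text{for $x\in\rn$.}
\]
\end{lemma}

\begin{proof}
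Fix a nonnegative $\xi\in C_0^\infty(\rn)$ which equals $1$ in $\{|x|<1\}$ and vanishes outside $\{|x|<2\}$. Since $\nabla^m\xi$ is bounded and Lipschitz continuous,
\[
Q_\xi(y,z)\le c\,\theta(|y-z|),\qquad\text{where}\quad\theta(r)=\min\{r^{1-\sigma},r^{-\sigma}\}.
\]
Also, $Q_\xi(y,z)=0$ unless $|y|<2$ or $|z|<2$. As $0<\sigma<1$, the sum $\sum_k\theta(2^{-k}r)$ is bounded uniformly in $r>0$, and $\int_0^\infty\theta(r)\,dr/r<\infty$. Hence the functions $W_k(y,z)=Q_\xi(2^{-k}y,2^{-k}z)$ satisfy
\[
\sum_kW_k\le c_0\qquad\text{and}\qquad\int_{\rn}\int_{\rn}W_k\,\frac{dy\,dz}{|y-z|^n}\le c_02^{kn}
\]
for some $c_0=c_0(n,s)$. Define
\[
u(x)=c_0^{-1}\sum_k2^{ks}a_k\,\xi(2^{-k}x).
\]
The lower bound for $u$ is clear. By \eqref{scaling}, $Q_u\le\sum_ka_kW_k/c_0$. The weights $W_k/c_0$ have sum at most $1$, and $A$ is convex with $A(0)=0$. Therefore $A(Q_u)\le\sum_kA(a_k)W_k/c_0$, and integration gives the bound for $J(u)$.
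\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (i), and let $u\in V^{s,A}_d(\rn)$ with $J(u)<\infty$. By Theorem \ref{T3} and \eqref{step}, the continuous functions $M_ku$ converge uniformly as $k\to-\infty$. Their limit is continuous and equals $u$ a.e. By Lemma \ref{L2} and Theorem \ref{T3},
\[
\|u\|_{L^\infty(\rn)}\le c\,\big(K+J(u)\big).
\]
Applied to $u_\rho$, this reads
\[
\|u\|_{L^\infty(\rn)}\le c\,\rho^{-s}\big(K+\rho^nJ(u)\big).
\]
Choosing $\rho^n=K/J(u)$, or letting $\rho\to\infty$ if $J(u)=0$, we obtain \eqref{modular}. That inequality is trivial if $J(u)=\infty$. For an arbitrary $u\in V^{s,A}_d(\rn)$, apply these conclusions to $u/\lambda$ with $\lambda>|u|_{s,A}$. This proves (iii), with norm at most $c\,K^{1-\frac sn}$.

Clearly, (iii) implies (ii), with the same norm.

Assume (ii), and let $C$ be the norm of the embedding. Take any finitely supported sequence of real numbers $0\le a_k\le t_k$ such that $S=\sum_k2^{ks}a_k>0$. By \eqref{height}, $2^{kn}A(a_k)\le2^{ks}a_k$. Hence the function $u$ from Lemma \ref{L4} satisfies $J(u)\le S$ and $u(0)\ge c^{-1}S$. With $\rho=S^{-1/n}$ we have $J(u_\rho)\le1$, whence
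\[
C\ge u_\rho(0)\ge c^{-1}S^{1-\frac sn}.
\]
The supremum of the admissible values of $S$ is $\sum_k2^{ks}t_k$, which is at least $2^{-s}K$ by Lemma \ref{L1}. Thus $K^{1-\frac sn}\le c\,C$. This proves (i) and the lower bound for the norm.
\end{proof}

For Theorem \ref{T2} we use three standard facts from \cite[Chapters 1 and 2]{BS}. Let $v^*$ be the decreasing rearrangement of $v$, and let $v^{**}(r)=\frac1r\int_0^rv^*\,d\tau$. First,
\begin{equation}\label{HL}
r\,v^{**}(r)=\sup_{|F|=r}\int_F|v|\,dx.
\end{equation}
Second, $v^{**}\le h^{**}$ implies $\|v\|_{Y(\rn)}\le\|h\|_{\overline Y(0,\infty)}$. Third, the norm of $Y(\rn)$ satisfies Fatou's lemma. Estimate \eqref{potential} below is similar to the potential estimates used for fractional Poincar\'e inequalities, as in \cite{HV}, and its rearrangement is handled in the manner of O'Neil \cite{ON}.

\begin{proof}[Proof of Theorem \ref{T2}]
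Assume (i), and let $C$ be the norm of the embedding. Let $f\ge0$ satisfy $\int_0^\infty A(f)\,d\tau\le1$, and let $a_k$ be the mean of $f$ over $(b_{k-1},b_k)$. By Jensen's inequality, $\sum_k2^{kn}A(a_k)\le c$. Lemma \ref{L4}, applied to the terms with $|k|\le N$, provides functions $v_N$ such that $|v_N|_{s,A}\le c$ and
\[
Hf(\omega_n|x|^n)\le c\sum_{k:\,2^k>|x|}2^{ks}a_k\le c\liminf_{N\to\infty}v_N(x).
\]
The left-hand side is equimeasurable with $Hf$. By Fatou's lemma, $\|Hf\|_{\overline Y(0,\infty)}\le c\,C$, and (ii) follows by homogeneity.

Conversely, assume (ii), and let $u\in V^{s,A}_d(\rn)$ with $J(u)\le1$. Let $G_k(y)$ be the mean of $Q_u(y,\cdot)$ over $B_{k+1}(y)$. By Jensen's inequality and \eqref{geom},
\begin{equation}\label{energy}
\sum_k\int_{\rn}A(G_k)\,dy\le c.
\end{equation}
If $y\in B_k(x)$, then $B_k(x)\subset B_{k+1}(y)$. Hence Lemma \ref{L2}, and Lemma \ref{L3} with $E=\{x\}$, give
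\begin{equation}\label{potential}
|u(x)|\le c\sum_k2^{ks}M_kG_k(x)\qquad\text{for a.e.\ $x\in\rn$.}
\end{equation}

Define the non-increasing function $g_k$ to be $G_k^{**}(b_k)$ in $(0,b_k]$ and $G_k^*$ in $(b_k,\infty)$. By \eqref{HL}, $M_kG_k\le G_k^{**}(b_k)$. Also, $(M_kG_k)^{**}\le G_k^{**}$, because $M_kG_k$ is an average of translates of $G_k$. Together, these bounds say that $(M_kG_k)^{**}\le g_k^{**}$. Thus, by \eqref{HL} and \eqref{potential},
\begin{equation}\label{rearr}
u^{**}\le c\sum_k2^{ks}g_k^{**}=c\,\Big(\sum_k2^{ks}g_k\Big)^{**}.
\end{equation}

Set $g=\sup_kg_k$ and $f(\tau)=g(\tau/2)$. Jensen's inequality gives $\int_0^\infty A(g_k)\,d\tau\le\int_{\rn}A(G_k)\,dy$, and $A(g)\le\sum_kA(g_k)$ by left-continuity. So \eqref{energy} implies that $\|f\|_{L^A(0,\infty)}\le c$. Since $g$ is non-increasing,
\[
r^{\frac sn}g(r)\le c\int_r^{2r}f(\tau)\,\tau^{-1+\frac sn}\,d\tau\qquad\text{for $r>0$.}
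\]
Moreover, $g_k(r)\le g(\max\{r,b_k\})$, and the intervals $(b_k,2b_k)$ are pairwise disjoint. Therefore
\[
\sum_k2^{ks}g_k(r)\le c\,r^{\frac sn}g(r)+c\sum_{k:\,b_k>r}b_k^{\frac sn}g(b_k)\le c\,Hf(r).
\]
By \eqref{rearr}, $u^{**}\le c\,(Hf)^{**}$. Hence $\|u\|_{Y(\rn)}\le c\,\|Hf\|_{\overline Y(0,\infty)}\le c\,C$, and (i) follows by homogeneity.
\end{proof}

\end{document}
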